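\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Sharp convergence of cone multipliers]{Sharp pointwise convergence and maximal estimates for cone multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la(p)=(n-1)|\frac1p-\frac12|-\frac12$. For $L^p(\R^n)$ functions whose last frequency variable is bounded, we show that the cone means of order $\la$ converge almost everywhere exactly when $\la>\la(p)$ for $2\le p<\infty$, and exactly when $\la\ge\la(p)$ for $1\le p<2$. Without the spectral hypothesis they may diverge almost everywhere, for every $\la\ge0$. We also find the exact $L^p$ range of the truncated maximal cone operator, using local smoothing when $p>2$.
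\end{abstract}

\maketitle

\section{Introduction}

The Bochner--Riesz means of order $\la$ on $\R^d$ are given by the multipliers $(1-|\xi|^2/t^2)_+^\la$. Carbery, Rubio de Francia and Vega \cite{CRV} proved that they converge almost everywhere for $f\in L^p(\R^d)$ when $p\ge2$ and $\la>\max\{d(\frac12-\frac1p)-\frac12,0\}$.

Their conical counterpart goes back to Stein \cite{St79}. Let $n=d+1\ge3$, and write $(x,s)$ and $(\xi,\tau)$ for the physical and frequency variables in $\R^d\times\R$. For $\la>-1$ and Schwartz $f$ put
$$
\tilde T^\la_tf(x,s)=\iint\Big(1-\frac{|\xi|^2}{t^2\tau^2}\Big)_+^\la\wh f(\xi,\tau)e^{2\pi i(x\cdot\xi+s\tau)}\,d\xi\, d\tau .
$$
Fix a smooth $\psi\ge0$ supported in $[\frac12,2]$ with $\sum_{k\in\mathbb Z}\psi(2^{-k}\tau)=1$ for $\tau>0$. The truncated operator $T^\la_t$ has multiplier $m^\la(\xi/t,\tau)$, where
$$
m^\la(\xi,\tau)=(1-|\xi|^2/\tau^2)^\la_+\,\psi(\tau).
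$$
The associated maximal operators are $\tilde T_*^\la f=\sup_{t>0}|\tilde T^\la_tf|$ and $T_*^\la f=\sup_{t>0}|T^\la_tf|$.

For fixed $t$ and $n=3$, Mockenhaupt \cite{Mo} reduced the $L^p$ bounds for $T_t^\la$ to a square function estimate, whose sharp form is due to Guth, Wang and Zhang \cite{GWZ}. The limit $t\to\infty$ was studied by Chen, He, Li and Yan \cite{CHLY}. With
$$
\la(p)=(n-1)\Big|\frac1p-\frac12\Big|-\frac12,
$$
they proposed the following.

\begin{con}[\cite{CHLY}]
Let $p\ge2$ and $\la>\max\{\la(p),0\}$. Then $\tilde T^\la_tf\to f$ a.e.\ for all $f\in L^p(\R^n)$, and $\tilde T^\la_*$ is bounded on $L^p(\R^n)$.
\end{con}

Using weighted $L^2$ estimates, they obtained convergence when $p\ge2$, $\la>\max\{n(\frac12-\frac1p)-\frac12,0\}$, and $\wh f$ is supported in $\{a<|\tau|<b\}$ for some $0<a<b<\infty$. We know of no later improvement of this range; see \cite{RSSZ} for related work on bilinear cone multipliers.

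We shall see that the conjectured exponent is the right one, but that a spectral hypothesis cannot be avoided. Call $(p,\la)$ \emph{admissible} if
$$
1\le p<2\ \text{ and }\ \la\ge\la(p),\qquad\text{or}\qquad 2\le p<\infty\ \text{ and }\ \la>\la(p).
$$
Let $L^p_{\rm b}$ be the set of $f\in L^p(\R^n)$ such that $\tau$ is bounded on $\operatorname{supp}\wh f$. For admissible pairs, $\tilde T_t^\la f$ is defined on $L^p_{\rm b}$ by an absolutely convergent convolution (see Section~\ref{s:main}).

\begin{thm}\label{t:conv}
Let $n\ge3$, $1\le p<\infty$ and $\la>-1$.

(i) If $(p,\la)$ is admissible, then $\tilde T^\la_tf\to f$ a.e.\ as $t\to\infty$, for every $f\in L^p_{\rm b}$.

(ii) Otherwise this fails already for $f\in L^p$ with $\operatorname{supp}\wh f\subset\{\frac12\le\tau\le2\}$. Either $\tilde T_1^\la$ has no continuous extension from this subspace to $\mathcal S'$, or for some such $f$ the means are unbounded as $t\to\infty$ on a set of positive measure.
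\end{thm}

\begin{rmk}
The range includes negative orders. At $\la=0$ it reads $\frac{2(n-1)}n\le p<\frac{2(n-1)}{n-2}$, although $T_1^0$ is unbounded on $L^p$ for $p\ne2$. It also includes $p=1$ at the critical index $\frac{n-2}2$.
\end{rmk}

The reason is that $T_*^\la$ behaves better on each hyperplane $s=\text{const}$ than on $\R^n$.

\begin{thm}\label{t:slice}
If $(p,\la)$ is admissible, then for all $f\in L^p(\R^n)$
$$
\sup_{s\in\R}\|T^\la_*f(\cdot,s)\|_{L^{p,\infty}(\R^{n-1})}\le C\|f\|_{L^p(\R^n)}.
$$
For $p\ge2$ one may replace $L^{p,\infty}$ by $L^p$.
\end{thm}

Without truncation, both parts of the conjecture are false.

\begin{thm}\label{t:div}
For every $\la\ge0$ there is a continuous $f\in L^1(\R^n)\cap L^\infty(\R^n)$ such that $\limsup_{k\to\infty}|\tilde T^\la_{2^k}f|=\infty$ a.e. Moreover, $\tilde T_*^\la$ is not of weak type $(p,p)$ for any $1\le p<\infty$.
\end{thm}

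For the maximal estimate after truncation we use the local smoothing inequality: for every $\eta>0$,
\begin{equation}\label{LS}
\|e^{it\sqrt{-\Delta}}u\|_{L^{p}(\R^d\times[1,2])}\le C_{\eta}\|(1-\Delta)^{\eta/2}u\|_{L^{p}(\R^d)},\qquad 2\le p\le\tfrac{2d}{d-1}.
\end{equation}
For $d=2$ this is a theorem of \cite{GWZ}. A proof for all $d$ was announced by OpenAI in 2026 and is presented in \cite[Theorem 1.1]{Wa}. Since that work is in preprint form, we keep \eqref{LS} as an explicit hypothesis. It is used only for the sufficiency part of the next theorem.

\begin{thm}\label{t:max}
Let $n\ge3$, $1<p<\infty$ and $\la>-1$. If $n\ge4$ and $p>2$, assume \eqref{LS} for $d=n-1$. Then $T_*^\la$ is bounded on $L^p(\R^n)$ if and only if
$$
\la>\max\{0,\ \la(p),\ n(\tfrac1p-\tfrac12)\}.
$$
\end{thm}

For $p\ge2$ this is the conjectured range.

Our arguments draw on several known ideas. The $L^2$ estimate on hyperplanes is a variant of Stein's square function argument \cite{St58}. At the endpoint we estimate the bad part of a Calder\'on--Zygmund decomposition in $L^2$, following Fefferman \cite{F70}, Christ \cite{Ch} and Tao \cite{Tao}; compare the results of Kim and Seeger \cite{KS} on strong summability. The additional ingredient here is that cones of very different sizes have small overlap on the graph of any function $t(x)$. For Theorem~\ref{t:max} we pass from waves to square functions as in \cite{KaSu}, and iterate on a short piece of the cone as in \cite{PS,BD}. Theorem~\ref{t:div} adapts Karagulyan's tree construction for directional Hilbert transforms \cite{Ka}, which in turn rests on the Nikishin--Ul'yanov rearrangement of the Haar system; see also \cite{LMP}.

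The paper is arranged as follows. Section~\ref{s:ker} describes the kernel. Sections~\ref{s:sq} and~\ref{s:end} contain the estimates on hyperplanes, and Section~\ref{s:max} those on $\R^n$. The counterexamples are in Section~\ref{s:ex}, and the theorems are deduced in Section~\ref{s:main}.

\medskip
\noindent{\bf Notations}

We write $e(z)=e^{2\pi iz}$, $\jp z=1+|z|$, and $I_j=\{r\in\R:2^j\le\jp r<2^{j+1}\}$ for $j\ge0$. For a function $g(y,r)$ on $\R^d\times\R$, $g_j=g\one_{I_j}(r)$. The operator $a(|D|)$ has multiplier $a(|\xi|)$ and acts in the first $d$ variables, as does the Hardy--Littlewood operator $\mathcal M$. The side length of a cube $W$ is $\ell(W)$. Constants in $\les$ may depend on $n,p,\la,\psi$ and on fixed auxiliary parameters.

\section{Decomposing the kernel}\label{s:ker}

Let $K=(m^\la)^\vee$, so that $T_t^\la f=K_t*f$ with $K_t(x,r)=t^dK(tx,r)$. A \emph{bounded family} is a measurable family $\{a_r\}_{r\in\R}$ of smooth functions supported in $[\frac18,8]$, each of whose derivatives is bounded uniformly in $r$. To such a family we attach
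\begin{equation}\label{defK}
\mathcal K(x,r)=\jp r^{-1-\la}\int_{\R^d}e(x\cdot\xi+r|\xi|)\,a_r(|\xi|)\,d\xi .
\end{equation}
We also fix $\beta\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$. The following facts are standard.

\begin{lm}\label{l:ker}
Let $\la>-1$. For any bounded family and any $N$,
\begin{equation}\label{upper}
|\mathcal K(x,r)|\les\jp r^{-\la-n/2}\jp{|x|-|r|}^{-N}.
\end{equation}
For a suitable bounded family, $K=\Phi+\mathcal K$ with $\Phi\in\mathcal S(\R^n)$. There is $c>0$ such that
\begin{equation}\label{lower}
|K(x,r)|\ge c\,r^{-\la-n/2}\qquad\text{if } r\ge1/c\text{ and }\big||x|-r\big|\le c .
\end{equation}
In particular, for $1\le p<\infty$,
\begin{equation}\label{Lp'}
K\in L^{p'}(\R^n)\iff\la>d(\tfrac12-\tfrac1p)-\tfrac12 .
\end{equation}
\end{lm}

\begin{proof}
Use polar coordinates $\rho=|\xi|$ in \eqref{defK}. For $|x|\le1$, integration by parts in $\rho$ gives \eqref{upper}. Away from the origin, the Fourier transform of surface measure on the sphere is $\sum_\pm e(\pm|x|)b_\pm(|x|)$, where the $b_\pm$ are symbols of order $-\frac{d-1}2$ and $u^{(d-1)/2}b_\pm(u)$ have nonzero limits as $u\to\infty$. So for $|x|\ge1$ the integral in \eqref{defK} is $O(|x|^{-(d-1)/2}\jp{|x|-|r|}^{-N})$. Since $\jp r\le\jp x\jp{|x|-|r|}$, this proves \eqref{upper}.

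The function $m^\la(\xi,\tau)(1-\beta(|\xi|))$ is in $C_c^\infty$; let $\Phi$ be its inverse Fourier transform. In the remaining part substitute $\tau=\rho+v$. This gives \eqref{defK} with
$$
a_r(\rho)=\jp r^{1+\la}\int_0^\infty v^\la h(\rho,v)e(rv)\,dv,\qquad h(\rho,v)=\beta(\rho)\frac{(2\rho+v)^\la}{(\rho+v)^{2\la}}\,\psi(\rho+v).
$$
For $h\in C_c^\infty[0,\infty)$ one has the classical expansion
$$
\int_0^\infty v^\la h(v)e(rv)\,dv=\Gamma(1+\la)(-2\pi ir)^{-1-\la}h(0)+O(|r|^{-2-\la}),
$$
with the error controlled by finitely many derivatives of $h$. Applying it to the $\rho$-derivatives of $h(\rho,v)$, we see that $\{a_r\}$ is a bounded family, and that $a_r(\rho)$ tends in $C^\infty$ to a nonzero multiple of $\rho^{-\la}\psi(\rho)$ as $r\to+\infty$. Consequently, for $|x|=r+z$,
$$
r^{\la+n/2}K(x,r)\longrightarrow c'\int\rho^{\frac{d-1}2-\la}\psi(\rho)e(-z\rho)\,d\rho,\qquad c'\ne0,
$$
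uniformly for bounded $z$. The limit is nonzero at $z=0$, whence \eqref{lower}. Finally \eqref{Lp'} follows from \eqref{upper} and \eqref{lower}.
\end{proof}

For a function $g$ on $\R^d\times\R$ define
$$
V_tg(x)=\iint t^d\mathcal K(t(x-y),r)g(y,r)\,dy\,dr,\qquad V_*g=\sup_{t>0}|V_tg|.
$$
With $f^s(y,r)=f(y,s-r)$, Lemma~\ref{l:ker} gives
\begin{equation}\label{reduce}
T_*^\la f(x,s)\le V_*f^s(x)+C\mathcal M\Big(\int\jp r^{-2}|f^s(\cdot,r)|\,dr\Big)(x).
\end{equation}
For $r\in I_j$, the function $\jp{|x|-|r|}^{-N}$ is $O(\jp{2^{-j}x}^{-N})$ and has integral $O(2^{j(d-1)})$. Hence
\begin{align}
V_*g_j(x)&\les2^{j(\frac{d-1}2-\la)}\mathcal M\Big(\int|g_j(\cdot,r)|\,dr\Big)(x),\label{ptw}\\
\|V_*g_j\|_\infty&\les2^{j(\frac{d-1}2-\la)}\|g\|_\infty.\label{Linf}
\end{align}

\section{Square functions on hyperplanes}\label{s:sq}

The next estimate gains a factor $2^{-j/2}$ over the corresponding bound on $L^2(\R^n)$.

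\begin{prop}\label{p:L2}
For any bounded family, $1\le q\le2$ and $j\ge0$,
$$
\|V_*g_j\|_{L^2(\R^d)}\les2^{-j(\la+\frac12)}\|g_j\|_{L^2_yL^q_r}.
$$
\end{prop}

\begin{proof}
We may assume that $g$ is bounded with compact support. Put
$$
G(y,\rho)=\int\jp r^{-1-\la}e(r\rho)a_r(\rho)g_j(y,r)\,dr .
$$
Write $a_r(\rho)=\int\wh{a_r}(v)e(v\rho)\,dv$, where $|\wh{a_r}(v)|\les\jp v^{-2}$. The Minkowski and Hausdorff--Young inequalities give
$$
\|G(y,\cdot)\|_{q'}\les2^{-j(1+\la)}\|g_j(y,\cdot)\|_q .
$$
As $G(y,\cdot)$ is supported in $[\frac18,8]$, the same bound holds for its $L^2(d\rho/\rho)$ norm. Now $\wh{V_tg_j}(\xi)=\wh G(\xi,|\xi|/t)$, the transform of $G$ being taken in $y$. By Plancherel's theorem and the substitution $\rho=|\xi|/t$,
$$
\int_0^\infty\|V_tg_j\|_2^2\,\frac{dt}t=\iint|G(y,\rho)|^2\,dy\,\frac{d\rho}\rho\les2^{-2j(1+\la)}\|g_j\|^2_{L^2_yL^q_r}.
$$
Applying $t\partial_t$ replaces $a_r$ by $-\rho(2\pi ira_r+a_r')$, which for $r\in I_j$ is $2^j$ times a bounded family. It remains to use $\sup_t|F(t)|^2\le2\|F\|_{L^2(dt/t)}\|tF'\|_{L^2(dt/t)}$ and the Cauchy--Schwarz inequality in $x$.
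\end{proof}

Interpolating the case $q=2$ with \eqref{Linf}, we obtain
\begin{equation}\label{pge2}
\|V_*g_j\|_{L^p(\R^d)}\les2^{j(\la(p)-\la)}\|g\|_{L^p(\R^n)},\qquad2\le p<\infty .
\end{equation}

\section{An endpoint estimate}\label{s:end}

In this section $1\le p<2$ and $\la=\la(p)$. Thus
$$
\la+\tfrac n2=\tfrac dp,\qquad\sigma:=\la+\tfrac12=d(\tfrac1p-\tfrac12)>0,\qquad\theta:=\tfrac2p-1>0 .
$$
We use \eqref{upper} with $N=2d+2$. It shows that $\mathcal K\in L^{p'}$, so $g\mapsto V_tg(x)$ is a bounded functional on $L^p$ for each $t$ and $x$.

\begin{prop}\label{p:end}
For any bounded family, $\|V_*g\|_{L^{p,\infty}(\R^d)}\les\|g\|_{L^p(\R^n)}$.
\end{prop}

We first treat $1\le t\le2$. Let $t:\R^d\to[1,2]$ be measurable; no constant below depends on this function. Put
$$
w_{y,r}(x)=\jp{t(x)|x-y|-|r|}^{-N},\qquad A_jg(x)=2^{jd/p}V_{t(x)}g_j(x).
$$
The kernel of $A_j$ is $O(w_{y,r}(x))$, and Proposition~\ref{p:L2} gives
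\begin{equation}\label{A2}
\|A_jg\|_2\les2^{jd/2}\|g\|_2 .
\end{equation}

\begin{lm}\label{l:geo}
If $0\le i<j$, $r\in I_i$ and $r'\in I_j$, then
$$
\int w_{y,r}\,w_{y',r'}\,dx\les2^{id}(2^{-i}+2^{i-j})\jp{2^{-j}(y-y')}^{-d-1}.
$$
\end{lm}

\begin{proof}
Let $R=2^i$, $R'=2^j$ and $D=|y-y'|$. For dyadic $M\ge1$ let $E_M$ be the set of $x$ for which, with $t=t(x)$,
$$
\big|t|x-y|-|r|\big|\le M,\qquad\big|t|x-y'|-|r'|\big|\le M.
$$
The integral is $\les\sum_MM^{-N}|E_M|$. If $x\in E_M$, then $|x-y|\le3RM$ and $|x-y'|\le3R'M$. Hence $D\le6R'M$, and $|tD-|r'||\le M+2|x-y|\le7RM$. We eliminate $t$ through the identity
$$
|r'||x-y|-|r|D=(|r'|-tD)|x-y|+D\,(t|x-y|-|r|).
$$
Its right side is $O(M^2(R^2+R'))$, and $|r'|\ge R'/2$. So $|x-y|$ lies in a fixed interval of length $O(M^2(1+R^2/R'))$. Therefore
$$
|E_M|\les M^{d+1}R^d(R^{-1}+R/R').
$$
Summing over $M\ge\max\{1,D/(6R')\}$ proves the lemma.
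\end{proof}

\begin{lm}\label{l:bil}
Let $0\le i<j$. Suppose that $g$ is supported in $\R^d\times I_i$ and $\|g\|_{L^p(Q\times\R)}\le1$ for each dyadic cube $Q$ of side $2^i$. Suppose that $g'$ is supported in $Q'\times I_j$, where $Q'$ is a dyadic cube of side $2^j$, and $\|g'\|_p\le1$. Then
$$
\Big|\int A_ig\,\overline{A_jg'}\,dx\Big|\les2^{jd}(2^{-i}+2^{i-j})^\theta .
$$
\end{lm}

\begin{proof}
We may assume that $g,g'$ are simple functions with compact support. Keeping $A_i,A_j$ fixed, we first replace the exponent $p$ in the hypotheses by $1$ and by $2$.

With exponent $1$, Lemma~\ref{l:geo} bounds the integral by
$$
C(2^{-i}+2^{i-j})\sum_Q2^{id}\jp{2^{-j}\operatorname{dist}(Q,Q')}^{-d-1}\les2^{jd}(2^{-i}+2^{i-j}).
$$

With exponent $2$, we claim the bound $C2^{jd}$. Split $g=\sum g\one_{Q''}$ over dyadic cubes $Q''$ of side $2^j$, so that $\|g\one_{Q''}\|_2\le2^{(j-i)d/2}$. Let $D=\operatorname{dist}(Q'',Q')$. The $O(1)$ cubes with $D<2^{j+3}$ contribute $O(2^{jd})$ by \eqref{A2}. For the others, let $y\in Q''$ and $y'\in Q'$. Every $x$ is at distance at least $D/2$ from $y$ or from $y'$, so $\int w_{y,r}w_{y',r'}\les2^{jd}D^{-N}$. Also $\|g\one_{Q''}\|_1\|g'\|_1\les2^{j(n+d/2)}$ by the Cauchy--Schwarz inequality. These cubes thus contribute $O(2^{jd}2^{j(n+d/2-N)})=O(2^{jd})$.

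Now interpolate as in the bilinear Riesz--Thorin theorem. The function $|g|^{p(1-z/2)}\operatorname{sgn}g$ satisfies the hypothesis with exponent $1$ for $\operatorname{Re}z=0$, and with exponent $2$ for $\operatorname{Re}z=1$. It equals $g$ at $z=1-\theta$. The same holds for $g'$, and the three lines lemma gives the result.
\end{proof}

\begin{lm}\label{l:bad}
There is $\ep>0$ with the following property. Let $l\ge1$ be an integer, and for each $j\ge0$ let $\mathcal W_j$ be a family of dyadic cubes of side $2^{j-l}$. For $W\in\mathcal W_j$ let $b_{W,j}$ be supported in $W\times I_j$, with $\int b_{W,j}(y,r)\,dy=0$ for a.e.\ $r$ and $\|b_{W,j}\|_p^p\le|W|$. If $\mu_j=\sum_{W\in\mathcal W_j}|W|$ has finite sum, then
$$
\Big\|\sup_{1\le t\le2}\Big|\sum_j\sum_{W\in\mathcal W_j}V_tb_{W,j}\Big|\Big\|_2^2\les2^{-\ep l}\sum_j\mu_j .
$$
\end{lm}

\begin{proof}
By Fatou's lemma we may assume that there are finitely many terms. Put $B_j=\sum_{W\in\mathcal W_j}b_{W,j}$ and $h_j(x)=V_{t(x)}B_j(x)$. It suffices to bound $\|\sum_jh_j\|_2^2$.

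\medskip
\noindent{\bf Step 1: diagonal terms.}
Take $\phi\in\mathcal S(\R^d)$ with $\wh\phi=1$ on $\{|\xi|\le16\}$. For $t\le2$ we have $V_tB_j=V_t(\phi*B_j)$, with convolution in $y$. Let $F(y)=\|B_j(y,\cdot)\|_p$, so that $\int_WF^p\le|W|$ for $W\in\mathcal W_j$.

If $j\ge l$, each $W$ is a union of unit cubes $q$, and $2/p\ge1$ gives
$$
\|\phi*B_j\|^2_{L^2_yL^p_r}\les\sum_q\Big(\int_qF\Big)^2\le\sum_q\Big(\int_qF^p\Big)^{2/p}\le\sum_{W\in\mathcal W_j}|W|^{2/p}=2^{2\sigma(j-l)}\mu_j .
$$
If $j<l$, the cancellation of $b_{W,j}$ and the bound $\int_WF\le|W|$ give
$$
\|\phi*B_j(x,\cdot)\|_p\les2^{j-l}\sum_{W\in\mathcal W_j}\int_W\jp{x-y}^{-d-1}dy,
$$
so that $\|\phi*B_j\|^2_{L^2_yL^p_r}\les2^{2(j-l)}\mu_j$. In both cases Proposition~\ref{p:L2} with $q=p$ yields
\begin{equation}\label{diag}
\|h_j\|_2^2\les2^{-2l\min\{\sigma,1\}}\mu_j .
\end{equation}

\noindent{\bf Step 2: off-diagonal terms.}
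Let $i<j$. Write
$$
h_i=A_i(2^{-id/p}B_i),\qquad h_j=\sum_{Q'}A_j(2^{-jd/p}B_j\one_{Q'}),
$$
where $Q'$ runs over the dyadic cubes of side $2^j$. At most $\#\mathcal W_j=2^{(l-j)d}\mu_j$ terms are nonzero, and Lemma~\ref{l:bil} applies to each. Hence
\begin{equation}\label{offdiag}
\Big|\int h_i\overline{h_j}\Big|\les2^{ld}(2^{-i}+2^{i-j})^\theta\mu_j .
\end{equation}

\noindent{\bf Step 3: summation.}
Let $\Lambda=\lceil(d+1)l/\theta\rceil$. Divide the indices $j$ into $2\Lambda$ classes: the singletons $\{j\}$ with $j<\Lambda$, and the residue classes modulo $\Lambda$ in $\{j\ge\Lambda\}$. If $i<j$ runs over the class of $j$, then
$$
\sum_i(2^{-i}+2^{i-j})^\theta\les2^{-\theta\Lambda}\le2^{-(d+1)l}.
$$
Apply \eqref{diag} and \eqref{offdiag} within each class, and the Cauchy--Schwarz inequality over the classes. We get
$$
\Big\|\sum_jh_j\Big\|_2^2\les l\,\big(2^{-2l\min\{\sigma,1\}}+2^{-l}\big)\sum_j\mu_j .\qedhere
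$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:end}]
By homogeneity it suffices to show that $|\{V_*g>3\}|\les\|g\|_p^p$. Let $\{W\}$ be the maximal dyadic cubes in $\R^d$ with $\int_{W\times\R}|g|^p>|W|$, so that $\sum|W|\le\|g\|_p^p$. Put
$$
b_W(y,r)=\Big(g(y,r)-\frac1{|W|}\int_Wg(y',r)\,dy'\Big)\one_W(y),\qquad b=\sum_Wb_W,\qquad g^0=g-b.
$$
Then $\|b_W\|_p\le C_0|W|^{1/p}$, $\|g^0\|_p\le\|g\|_p$, and $\|g^0(y,\cdot)\|_p\les1$ for a.e.\ $y$. Since $\sigma>0$, summing Proposition~\ref{p:L2} over $j$ gives
\begin{equation}\label{good}
\|V_*g^0\|_2^2\les\int\|g^0(y,\cdot)\|_p^2\,dy\les\|g\|_p^p .
\end{equation}

Let $b_{W,j}=b_W\one_{I_j}(r)$. For $m\ge0$ let $\mathcal P_m$ be the set of pairs $(W,j)$ with
$$
2^{-m-1}C_0<|W|^{-1/p}\|b_{W,j}\|_p\le2^{-m}C_0 .
$$
Then
\begin{equation}\label{count}
\sum_{(W,j)\in\mathcal P_m}|W|\les2^{mp}\sum_{W,j}\|b_{W,j}\|_p^p\les2^{mp}\|g\|_p^p .
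\end{equation}
With $J_k=[2^k,2^{k+1}]$, we have $V_*b\le H+\sum_{l\ge1}\sum_{m\ge0}H_{l,m}$, where
$$
H=\sum_{W,j}\ \sum_{k:\,2^k\ell(W)\ge2^j}\ \sup_{t\in J_k}|V_tb_{W,j}|,\qquad
H_{l,m}=\sup_{k\in\mathbb Z}\,\sup_{t\in J_k}\Big|\sum_{\substack{(W,j)\in\mathcal P_m\\ \ell(W)=2^{j-k-l}}}V_tb_{W,j}\Big| .
$$

Consider a term of $H$. If $x\notin10W$, $y\in W$ and $r\in I_j$, then $t|x-y|\ge2^{j+2}\ge2|r|$. So the kernel of $V_t$ is $O(t^d(t|x-y|)^{-N})$ there. H\"older's inequality gives $\|b_{W,j}\|_1\les2^j|W|$. With $\Omega=\bigcup10W$, it follows that
\begin{equation}\label{local}
\int_{\R^d\setminus\Omega}H\les\sum_{W,j}\ \sum_{k:\,2^k\ell(W)\ge2^j}(2^k\ell(W))^{d-N}2^j|W|\les\sum_W|W|\le\|g\|_p^p .
\end{equation}

For $H_{l,m}$, replace the supremum in $k$ by an $\ell^2$ sum. Since $V_tg(x)=V_{2^{-k}t}[g(2^{-k}\cdot,\cdot)](2^kx)$, Lemma~\ref{l:bad} applies to each $k$ after rescaling. For fixed $l$, a pair $(W,j)$ occurs for only one $k$. Thus, by \eqref{count},
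$$
\|H_{l,m}\|_2^2\les2^{-\ep l}2^{-2m}\sum_{(W,j)\in\mathcal P_m}|W|\les2^{-\ep l}2^{-(2-p)m}\|g\|_p^p .
$$
As $p<2$, we get $\|\sum_{l,m}H_{l,m}\|_2^2\les\|g\|_p^p$. Together with \eqref{good}, \eqref{local} and $|\Omega|\les\|g\|_p^p$, Chebyshev's inequality completes the proof.
\end{proof}

\section{Maximal estimates on $\R^n$}\label{s:max}

Fix $\chi\in C_c^\infty(\frac12,2)$. For $R\ge4$ let $S_t$ be the operator with multiplier
$$
\chi\Big(R\Big(1-\frac{|\xi|^2}{t^2\tau^2}\Big)\Big)\psi(\tau).
$$
For $1\le t\le2$, on the support of this multiplier we have
\begin{equation}\label{supp}
\tfrac14\le|\xi|\le4,\qquad\big||\xi|-t\tau\big|\le8/R .
\end{equation}

\begin{prop}\label{p:max}
Assume \eqref{LS}. For $2\le p<\infty$, $\ep>0$ and $f\in\mathcal S(\R^n)$,
$$
\big\|\sup_{t>0}|S_tf|\big\|_p\les R^{\max\{\la(p),0\}+\ep}\|f\|_p .
$$
\end{prop}

In the two lemmas below, $2\le p\le\frac{2d}{d-1}$, $0<\eta<1$, and $g$ is a Schwartz function on $\R^n$ with spectrum in $\{\frac18\le|\xi|\le8\}$. Rescale \eqref{LS} on each dyadic interval $|r|\sim2^k\ge1$, and use the trivial bound for $|r|\le1$. After integrating in $s$, this gives
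\begin{equation}\label{LS2}
\int_\R\jp{r/\rho}^{-4}\,\|e(r|D|)g\|_{L^p(\R^n)}^p\,\frac{dr}\rho\les\rho^\eta\|g\|_p^p,\qquad\rho\ge1 .
\end{equation}

\begin{lm}\label{l:one}
If $J\subset[1,2]$ is an interval with $|J|\le1/R$, then $\|\sup_{t\in J}|S_tg|\|_p^p\les R^\eta\|g\|_p^p$. Also, the kernel of $S_t$ has $L^1$ norm $O(R^{(d-1)/2})$, uniformly in $t>0$.
\end{lm}

\begin{proof}
Let $t\in[1,2]$ and $v=R(|\xi|-t\tau)$. Then
$$
R\Big(1-\frac{|\xi|^2}{t^2\tau^2}\Big)=-\frac{v(2t\tau+v/R)}{t^2\tau^2}.
$$
By this and \eqref{supp}, the multiplier of $S_t$ equals $\Xi(\tau,v)$, where $\Xi$ stays in a bounded subset of $C_c^\infty(\R^2)$ as $t$ and $R$ vary. The same is true for $R^{-1}\partial_tS_t$. Fourier inversion gives
$$
S_tg(\cdot,s)=\iint\wh\Xi(u,r/R)\,e(r|D|)\big[g(\cdot,s+u-tr)\big]\,du\,\frac{dr}R .
$$
By H\"older's inequality and \eqref{LS2}, $\|S_tg\|_p^p+\|R^{-1}\partial_tS_tg\|_p^p\les R^\eta\|g\|_p^p$. The first claim follows from the fundamental theorem of calculus.

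By \eqref{upper}, the kernel of $e(r|D|)\beta(|D|)$ has $L^1$ norm $O(\jp r^{(d-1)/2})$. Since $S_1=S_1\beta(|D|)$, the same formula gives the second claim for $t=1$. The norm in question does not depend on $t$.
\end{proof}

Local smoothing also controls a whole family of \emph{parallel} cones.

\begin{lm}\label{l:par}
Let $\zeta\in C_c^\infty(\R)$, $c,v_0\in\R$, $\tau_0\in[\frac12,2]$ and $0<\de\le1$. For $k\in\mathbb Z$ let $Q_k$ have multiplier $\zeta(\de^{-1}(|\xi|-c\tau-v_0-k\tau_0\de))$. Then
$$
\sum_k\|Q_kg\|_p^p\le C_{\zeta,\eta}\,\de^{-\eta}\|g\|_p^p .
$$
\end{lm}

\begin{proof}
Let $H(x,s,r)=e(r|D|)[g(\cdot,s-cr)](x)$. Then
$$
Q_kg(x,s)=\int\de\,\wh\zeta(\de r)\,e(-rv_0)\,e(-k\tau_0\de r)\,H(x,s,r)\,dr .
$$
Divide $\R$ into intervals of length $(\tau_0\de)^{-1}$, and apply Bessel's inequality on each. The rapid decay of $\wh\zeta$ yields
$$
\sum_k|Q_kg(x,s)|^2\les\int\de\jp{\de r}^{-4}|H(x,s,r)|^2\,dr .
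$$
Now use $\ell^2\subset\ell^p$, H\"older's inequality, and \eqref{LS2} with $\rho=1/\de$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:max}]
By interpolation with the $L^\infty$ bound from Lemma~\ref{l:one}, we may assume $2\le p\le\frac{2d}{d-1}$. For $t\in[2^k,2^{k+1}]$ we have $S_t=S_t\beta(2^{-k}|D|)$, and $\sum_k\|\beta(2^{-k}|D|)f\|_p^p\les\|f\|_p^p$ because $p\ge2$. By dilation in $x$, it therefore suffices to prove
\begin{equation}\label{goal}
\big\|\sup_{1\le t\le2}|S_tg|\big\|_p\les R^\ep\|g\|_p
\end{equation}
for $g$ as in the lemmas.

Fix an integer $M$ and let $A=\lceil R^{1/M}\rceil$, so that $R\le A^M\le2^MR$. A smooth partition of unity in $\tau$ reduces us, at the cost of a factor $O(A)$, to the case where $\wh g$ is supported in $\{|\tau-\tau_0|\le1/A\}$ for some $\tau_0\in[\frac12,2]$.

Divide $[1,2]$ into $A$ equal intervals, divide each of these in the same way, and continue for $M$ generations. Let $c_J$ be the center of $J$. Choose $\zeta\in C_c^\infty$ equal to $1$ on $[-2^{M+4},2^{M+4}]$. If $J'$ is a child of $J$, let $Q_{J'}$ have multiplier
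$$
q_{J'}(\xi,\tau)=\zeta\Big(\frac{|\xi|-c_J\tau-(c_{J'}-c_J)\tau_0}{|J'|}\Big).
$$
Define $g_{[1,2]}=g$ and $g_{J'}=Q_{J'}g_J$. Lemma~\ref{l:par} applies to the children of each $J$. Using it $M$ times gives
\begin{equation}\label{iter}
\sum_{|J|=A^{-M}}\|g_J\|_p^p\les R^{M\eta}\|g\|_p^p .
\end{equation}

Suppose that $t\in J'$, that \eqref{supp} holds, and that $\tau\in[\frac12,2]$ with $|\tau-\tau_0|\le1/A$. The numerator in $q_{J'}$ equals
$$
(|\xi|-t\tau)+(t-c_{J'})\tau+(c_{J'}-c_J)(\tau-\tau_0),
$$
which is at most $(2^{M+3}+2)|J'|$ in modulus. Hence $q_{J'}(\xi,\tau)=1$. Applying this to an interval $J$ of the last generation and to its ancestors, we see that $S_tg=S_tg_J$ for $t\in J$. Lemma~\ref{l:one} and \eqref{iter} now give
$$
\big\|\sup_{1\le t\le2}|S_tg|\big\|_p^p\le\sum_{|J|=A^{-M}}\big\|\sup_{t\in J}|S_tg_J|\big\|_p^p\les R^{(M+1)\eta}\|g\|_p^p .
$$
Restoring the factor $A\le2R^{1/M}$, we obtain \eqref{goal} by taking first $M$ large and then $\eta$ small.
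\end{proof}

\section{Some counterexamples}\label{s:ex}

We begin with the truncated operator.

\begin{prop}\label{p:nec}
Let $1\le p<\infty$ and $\la>-1$.

(i) If $K\notin L^{p'}$, then $T_1^\la$ has no continuous extension $L^p\to\mathcal S'$.

(ii) If $K\in L^{p'}$ and $\la<\frac dp-\frac n2$, there is $f\in L^p$ with $\limsup_{t\to\infty}|T_t^\la f|=\infty$ on a set of positive measure.

(iii) If $T_*^\la$ is bounded on $L^p$, then $\la>n(\frac1p-\frac12)$.
\end{prop}

\begin{proof}
Take $\phi\in\mathcal S(\R^n)$ with $\wh\phi=1$ on the ball of radius $10$. Then $K_t*\phi=K_t$ for $t\le2$.

(i) Testing $T_1^\la f$ against $\phi(-\,\cdot)$ gives $K*f(0)$, which is not a bounded functional for the $L^p$ norm. (This is the obstruction noted for spherical means in \cite{CS}.)

(ii) For large $R$ let $f_R(x,s)=R^{\la+n/2}\phi(Rx,s+R)$. Then $\|f_R\|_p\to0$ as $R\to\infty$. Let $1\le|x|\le2$ and $0\le s\le1$, and take $t=(s+R)/|x|\in[R/2,2R]$. By \eqref{lower},
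$$
|T^\la_tf_R(x,s)|=R^{\la+n/2}(t/R)^d\,|K(tx,s+R)|\gtrsim1 .
$$
So $f\mapsto\sup_{t\ge1}|T_t^\la f|$ is not continuous in measure at $0$ on this fixed set. By Banach's continuity principle, the supremum is infinite on a set of positive measure for some $f\in L^p$. Since $K_t*f$ is continuous in $t$, the claim follows.

(iii) For large $s$ and $s\le|x|\le2s$, the choice $t=s/|x|$ gives $T_*^\la\phi(x,s)\gtrsim s^{-\la-n/2}$. Hence $T_*^\la\phi\in L^p$ requires $p(\la+\frac n2)>n$.
\end{proof}

The failure without truncation has nothing to do with the singularity on the cone. Let $\varphi$ be a bounded measurable function on $\R^d$ with compact support, continuous at $0$, with $\varphi(0)=1$. Let $U_t$ have multiplier $\varphi(\xi/(t\tau))$.

\begin{prop}\label{p:tree}
For every ball $B\subset\R^n$ and every $\ep>0$ there is $f\in\mathcal S(\R^n)$ such that $\|f\|_1+\|f\|_\infty<\ep$ and $\sup_{k\ge1}|U_{2^k}f|>1/\ep$ on a subset of $B$ of measure greater than $(1-\ep)|B|$.
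\end{prop}

\begin{proof}
{\bf Step 1: a rearranged random walk.}
Let $N$ be a large integer and $H=N^{3/4}$. Let $\mathcal T$ be the set of words $v$ in the letters $\pm1$ of length $0\le|v|<N$. Write $v^i$ for the prefix of $v$ of length $i$. For words of length at most $N$ put
$$
\nu(v)=2^{N-1}+\sum_{i=1}^{|v|}v_i2^{N-1-i}.
$$
On $\mathcal T$ this takes values in $\{1,\dots,2^N-1\}$. If $|w|=N$ and $i<N$, then $\nu(w^i)<\nu(w)$ exactly when $w_{i+1}=1$.

Call $v\in\mathcal T$ active if $|v_1+\dots+v_i|<H$ for all $i\le|v|$. For $z\in[-1,1]^{\mathcal T}$ put
$$
D_v(z)=z_v\prod_{i=1}^{|v|}\frac{1+v_iz_{v^{i-1}}}2\quad\text{if $v$ is active},\qquad D_v(z)=0\quad\text{otherwise},
$$
and
$$
F=\sum_vD_v,\qquad G=\max_{0\le u<2^N}\ \sum_{\nu(v)\le u}D_v ,
$$
where $u$ is an integer.

A vertex $z\in\{\pm1\}^{\mathcal T}$ determines a word $w$ of length $N$ by the rule $w_{i+1}=z_{w^i}$. The only nonzero terms are then $D_{w^i}(z)=w_{i+1}$ with $w^i$ active. Thus $F(z)$ is the walk $w_1+w_2+\cdots$, stopped when its modulus reaches $H$, and $|F(z)|\le H+1$. As $F$ is affine in each variable, $|F|\le H+1$ on the whole cube.

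If $z$ is a uniformly random vertex, the $w_i$ are independent signs. By Kolmogorov's inequality, the walk stays in $(-H,H)$ with probability at least $1-N^{-1/2}$. In that event,
$$
G(z)\ge\sum_{\nu(v)<\nu(w)}D_v(z)=\#\{i:w_i=1\}\ge\frac{N-H}2>\frac N3 .
$$

Let $P$ be a Fej\'er mean of $\operatorname{sgn}\sin2\pi\vartheta$. It is a real trigonometric polynomial with mean zero and $|P|\le1$. Since $G$ is continuous, we may take the order of $P$ so large that
\begin{equation}\label{torus}
G\big((P(\vartheta_v))_{v\in\mathcal T}\big)>N/3
\end{equation}
on a subset of $(\R/\mathbb Z)^{\mathcal T}$ of measure greater than $1-2N^{-1/2}$.

\medskip
\noindent{\bf Step 2: choice of frequencies.}
Let $Q$ be a large power of $2$, and set
$$
\tau_v=Q^{2^{N+1}(|v|+1)},\qquad\xi_v=Q^{2\nu(v)}\tau_v,\qquad z_v(x,s)=P(\xi_vx_1+\tau_vs+\omega_v).
$$
By \eqref{torus} and Fubini's theorem, for each $Q$ we can choose the phases $\omega_v$ so that $G(z(x,s))>N/3$ on a subset of $B$ of measure greater than $(1-2N^{-1/2})|B|$. From now on we regard $D_v$ and $F$ as functions of $(x,s)$.

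Fix $\phi\in\mathcal S(\R^n)$ with compact spectrum and $|\phi|\ge1$ on $B$. The frequencies of $D_v$ are the sums $\sum_{i\le|v|}k_i(\xi_{v^i}\mathbf e_1,\tau_{v^i})$ with $|k_i|\le\deg P$. Here $k_{|v|}\ne0$, since $P$ has mean zero. For $i<|v|$, both $\xi_{v^i}/\xi_v$ and $\tau_{v^i}/\tau_v$ are at most $1/Q$. Hence on the spectrum of $\phi D_v$,
$$
|\xi|/|\tau|=Q^{2\nu(v)}(1+o(1))\qquad\text{uniformly as }Q\to\infty .
$$
With $t_u=Q^{2u+1}$, the multiplier $\varphi(\xi/(t_u\tau))$ therefore tends uniformly on this spectrum to $1$ if $\nu(v)\le u$, and to $0$ otherwise. Also $\|\wh{\phi D_v}\|_1$ is bounded independently of $Q$ and of the phases. So for large $Q$,
$$
\Big\|U_{t_u}(\phi F)-\phi\sum_{\nu(v)\le u}D_v\Big\|_\infty\le1,\qquad0\le u<2^N .
$$

Take $f=N^{-7/8}\phi F$. Then $\|f\|_1+\|f\|_\infty\le C_BN^{-1/8}$, while $\max_u|U_{t_u}f|\ge N^{1/8}/4$ on the subset of $B$ found above. Choosing $N$ large finishes the proof.
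\end{proof}

\section{Proof of main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:slice}]
Use \eqref{reduce}, and note that $\|f^s\|_p=\|f\|_p$. The second term there is handled by H\"older's inequality in $r$ and the maximal theorem. For the first term, sum \eqref{pge2} over $j$ if $p\ge2$. If $p<2$, apply Proposition~\ref{p:end} to the bounded family $\jp r^{\la(p)-\la}a_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
(i) The operators $\tilde T_t^\la$ commute with isotropic dilations, so we may assume that $|\tau|\le\frac12$ on $\operatorname{supp}\wh f$. Let $\psi_0(\tau)=\sum_{k\le0}\psi(2^{-k}|\tau|)$ for $\tau\neq0$, and $\psi_0(0)=1$. This is a smooth function equal to $1$ on $[-1,1]$. The multiplier $(1-|\xi|^2/\tau^2)_+^\la\psi_0(\tau)$ has kernel
$$
K^0(x,r)=\sum_{k\le0}\sum_\pm2^{kn}K(2^kx,\pm2^kr).
$$
The series converges in $L^{p'}$ by \eqref{Lp'}, since its terms have norm $2^{kn/p}\|K\|_{p'}$. By definition $\tilde T_t^\la f=K^0_t*f$, where $K_t^0(x,r)=t^dK^0(tx,r)$. This function is continuous in $(t,x,s)$. It does not change if $\psi_0$ is replaced by another cutoff equal to $1$ near $[-\frac12,\frac12]$.

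Let $g\in L^p(\R^n)$ be arbitrary, and fix $s$. By Theorem~\ref{t:slice} and dilation, the $k$-th term of the series gives a maximal function $F_k(x)$ on this hyperplane with $\|F_k\|_{p,\infty}\les2^{k/p}\|g\|_p$. For a small constant $c$,
$$
\Big|\Big\{\sum_{k\le0}F_k>\alpha\Big\}\Big|\le\sum_{k\le0}\big|\{F_k>c\,2^{k/(2p)}\alpha\}\big|\les\alpha^{-p}\|g\|_p^p .
$$
Hence $\|\sup_t|K_t^0*g(\cdot,s)|\|_{p,\infty}\les\|g\|_p$. If $L_0$ is the operator with multiplier $\psi_0(\tau)$, then also $\|L_0g(\cdot,s)\|_p\les\|g\|_p$ by H\"older's inequality.

For Schwartz $g$ we have $K^0_t*g\to L_0g$ everywhere. Indeed, dominated convergence applies to the region $|\xi|\le t|\tau|/2$, and the remaining region contributes at most
$$
C\int_{|\tau|\le2}(t|\tau|)^d\jp{t\tau}^{-d-2}\,d\tau=O(1/t).
$$
By density, for every $g\in L^p$ and every $s$ we get $K_t^0*g(x,s)\to L_0g(x,s)$ for a.e.\ $x$. Since $L_0f=f$, Fubini's theorem gives (i).

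(ii) Let $L$ have multiplier $\psi(\tau)$. It is bounded on $L^p$, and $T^\la_tf=\tilde T_t^\la Lf$. If $K\notin L^{p'}$, use Proposition~\ref{p:nec}(i). If $K\in L^{p'}$ and $(p,\la)$ is not admissible, then \eqref{Lp'} forces $p<2$ and $\la<\la(p)=\frac dp-\frac n2$. Proposition~\ref{p:nec}(ii) then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:div}]
Take $\varphi(\xi)=(1-|\xi|^2)_+^\la$, so that $U_t=\tilde T^\la_t$. Proposition~\ref{p:tree} rules out every weak type inequality.

Let $Y$ be the Banach space $L^1\cap C_0(\R^n)$. For $m\ge1$ let $\mathcal O_m$ be the set of $f\in Y$ such that $\sup_{k\ge1}|U_{2^k}f|>m$ on $B(0,m)$ outside a set of measure less than $1/m$. This set is open, because each $U_{2^k}$ is continuous from $Y$ to $L^2$. It is also dense. Indeed, Schwartz functions $g$ are dense in $Y$ and satisfy $\sup_t|U_tg|\le\|\varphi\|_\infty\|\wh g\|_1$, so $g+f\in\mathcal O_m$ whenever $f$ comes from Proposition~\ref{p:tree} with $\ep$ small enough.

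By Baire's theorem there is $f\in\bigcap_m\mathcal O_m$. For this $f$ we have $\sup_k|U_{2^k}f|=\infty$ a.e., while each $U_{2^k}f$ is finite a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
Suppose that $T_*^\la$ is bounded on $L^p$. Proposition~\ref{p:nec}(iii) gives $\la>n(\frac1p-\frac12)$, which is the whole condition when $p\le2$. Let $p>2$. Proposition~\ref{p:nec}(i) and \eqref{Lp'} give $\la>\la(p)$. For $\la<0$ the multiplier is unbounded. For $\la=0$, almost every slice $\tau=\text{const}$ of $m^0$ would be an $L^p(\R^d)$ multiplier, contradicting Fefferman's theorem on the ball \cite{F71}. So $\la>0$.

Conversely, let $1<p\le2$ and $\la>n(\frac1p-\frac12)$. The second term in \eqref{reduce} is bounded on $L^p(\R^n)$. Consider the sublinear operator $f\mapsto V_*(f^s)_j(x)$ on $\R^n$. Integrating Proposition~\ref{p:L2} in $s$ shows that its $L^2$ norm is $O(2^{-j\la})$. By \eqref{ptw}, its weak $(1,1)$ norm is $O(2^{j(n/2-\la)})$. Marcinkiewicz interpolation gives the $L^p$ bound $O(2^{j(n(1/p-1/2)-\la)})$, which is summable in $j$.

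Finally, let $p>2$ and $\la>\max\{\la(p),0\}$. For a suitable $\chi\in C_c^\infty(\frac12,2)$,
$$
m^\la(\xi,\tau)=m_0(\xi,\tau)+\sum_{j\ge2}2^{-j\la}\chi\big(2^j(1-|\xi|^2/\tau^2)\big)\psi(\tau),
$$
with $m_0\in C_c^\infty(\R^n)$. The maximal operator for $m_0$ is dominated by the second term in \eqref{reduce}. The other terms are summed by Proposition~\ref{p:max} with $R=2^j$.
\end{proof}

\section{Remarks}

\subsection{}
Two further conjectures appear in the closing remarks of \cite{CHLY}. One is that $\sup_t|U_tf|$ is bounded on $L^2$ for smooth $\varphi$. Proposition~\ref{p:tree} disproves it. The other is that $T^\la_*$ is bounded on $L^p$ for all $1<p<\infty$ once $\la>\frac{n-2}2$. By Proposition~\ref{p:nec}(iii), this requires $\la\ge\frac n2$.

\subsection{}
Let $L_k$ have multiplier $\psi(2^{-k}|\tau|)$. In the range of Theorem~\ref{t:max}, dilation gives
$$
\|\tilde T_*^\la f\|_p\les\sum_{k\in\mathbb Z}\|L_kf\|_p,\qquad f\in\mathcal S(\R^n).
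$$
Theorem~\ref{t:div} shows that the right side cannot be replaced by $\|f\|_p$. We have not determined the least regularity in $s$ that guarantees almost everywhere convergence.

\end{document}
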